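# Resonant processes in a gas of moving atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how resonant dipolar transfer approaches equilibrium when the atoms move. One atom in a state $s'$ is coupled by an $r^{-3}$ potential to an ideal gas of atoms in a state $s$, and all atoms follow straight lines with Maxwellian velocities. We prove that the transfer is complete at every nonzero temperature and every detuning, and that the untransferred fraction lies between constant multiples of $t^{-3}(\ln t)^{-9/2}$. No binary-collision, weak-coupling or Markov approximation is made. The same law holds for the full dipolar tensor with degenerate $p$ levels. If the excitation is also damped, the decay is at least exponential for each velocity of the $s'$ atom. In neither case is the long-time law the stretched exponential found for a frozen gas.

## I. Introduction

Cold Rydberg gases make it possible to follow resonant energy transfer among many atoms at once. In the experiments of Anderson *et al.* [1] and Mourachko *et al.* [2], an electric field tunes a dipolar transition such as $ss'\to pp'$ into resonance. The signal $S$ is the fraction of atoms that have made the transition. The atoms move little during a measurement, and theory has mostly treated them as fixed.

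Frasier, Celli and Blum [3] averaged the signal exactly for one $s'$ atom among fixed $s$ atoms. It saturates at or below $1/2$, because the $p$ excitation cannot leave. To let the excitation walk away they gave it a lifetime $\gamma^{-1}$. Equilibrium is then approached as $\exp(-\sqrt{\gamma_{eq}t})$, a law of the type found by Förster for incoherent transfer [4]. They named thermal motion as one source of $\gamma$, and left open the regime between the frozen gas and binary collisions. Later work added the $sp\to ps$ exchange through simulations and a Cayley tree approximation, still for fixed atoms [5].

Theories that include motion usually treat collisions one at a time [6,7], or assume that each perturber only adds a phase [8]. Recurrent scattering and many-body corrections in thermal gases remain under study [9,10]. We know of no determination of the long-time signal that avoids such approximations.

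Here we remove the assumption of fixed atoms from the soluble model of Ref. [3]. Our main result is the following. *For every nonzero temperature and every detuning there are constants $c,C>0$ such that, for all sufficiently large $t$,*

$$
\frac{c}{t^{3}(\ln t)^{9/2}}\;\le\;1-S(t)_{av}\;\le\;\frac{C}{t^{3}(\ln t)^{9/2}} .\tag{1}
$$

Motion therefore does not act as a damping constant.

The exponents can be anticipated. With probability of order $r^6/t^3$, some atom stays within distance $r$ of the $s'$ atom for the whole time $t$. This companion opens a gap $r^{-3}$. A passing atom of speed $w$ causes a nonadiabatic transition with probability about $\exp(-c/wr^2)$. Averaging over a Maxwell distribution gives a rate $\exp(-cr^{-4/3})$, so the pair survives if $r\lesssim(\ln t)^{-3/4}$. Algebraic tails caused by slow particles are known in classical ideal gases [11], and adiabatic following is familiar in Rydberg aggregates [12]. The main difficulty is to prove that no other history contributes more.

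Section II sets up the model and the averaging. Section III treats a moving gas with one companion at rest. Section IV uses that case to prove the upper bound in Eq. (1), and then proves the lower bound. Section V adds damping, and Section VI discusses the limits of the theory. Degenerate $p$ levels are treated in the Appendix.

## II. Sparse $ss'\to pp'$ processes with thermal motion

Let $a$ be the amplitude that no transition has occurred, and $c_k$ the amplitude that the $s'$ atom is in $p'$ and atom $k$ is in $p$. Then

$$
i\dot a=\Delta a+\sum_kV_kc_k,\qquad i\dot c_k=V_ka,\qquad V_k(t)=\frac{\mu\mu'}{r_k(t)^3},\tag{2}
$$

where $\Delta$ is the detuning and $r_k(t)=|\mathbf x_k+\mathbf w_kt|$. Initially $a=1$, and $S=1-|a|^2$. We choose units in which $\mu\mu'$ and the density equal one.

All atoms have independent Gaussian velocities of variance $\sigma^2>0$ per component. Let $\mathbf u$ be the velocity of the $s'$ atom, and put $\Lambda=3+|\mathbf u|$. In its rest frame the atoms $k=(\mathbf x_k,\mathbf w_k)$ form a Poisson process of intensity $d\lambda=d^3x\,f(\mathbf w)\,d^3w$, where $f$ is the Maxwellian centered at $-\mathbf u$. The law of the couplings is invariant under time translation, and under time reversal by $(\mathbf x,\mathbf w)\to(-\mathbf x,\mathbf w)$.

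Brackets $\langle\cdot\rangle$ denote the average at fixed $\mathbf u$, and $\|F\|_2=\langle |F|^2\rangle^{1/2}$. The subscript $av$ includes the average over $\mathbf u$. Constants $c,C$ may change from line to line. Except in Section V they depend only on $\sigma$ and $\Delta$.

The atoms that come within distance $r$ during a time $h$ have measure at most $C(r^3+\Lambda r^2h)$. Hence $\sum_k\sup V_k^2$ is almost surely finite on bounded time intervals. The Hamiltonian $H(t)$ of Eq. (2) is thus a bounded, continuous operator on the space spanned by $|0\rangle$ and the $|k\rangle$. Its propagator $U(t',t)$ is the limit of those of finite samples.

### A. Adding one atom

We use two facts about Poisson processes [13]. The first is the Mecke formula, valid for $F\ge0$:

$$
\Big\langle\sum_kF(k,\text{gas})\Big\rangle=\int d\lambda\,\langle F(k,\text{gas}+k)\rangle .\tag{3}
$$

For the second, let $D_kF$ be the change in $F$ when atom $k$ is added. For bounded $F,F'$,

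$$
|\langle FF'\rangle-\langle F\rangle\langle F'\rangle|\le\int d\lambda\,\|D_kF\|_2\,\|D_kF'\|_2 .\tag{4}
$$

This follows from the Last–Penrose identity, which gives the covariance as $\sum_{j\ge1}\frac1{j!}\int d\lambda^j\langle D^jF\rangle\langle D^jF'\rangle$, by Cauchy–Schwarz in all variables but the first.

For a time interval $I$ put $m_k(I)=\min\{1,\int_IV_k\}$. Since $H|k\rangle=V_k|0\rangle$,

$$
\|(U(t',t)-1)|k\rangle\|\le\int_t^{t'}V_k ,\tag{5}
$$

and likewise for the adjoint. Next let $\psi(t)$ be a normalized solution in a gas that does not contain $k$, with $|0\rangle$ component $a$. Let $\psi^{+k}$ be the solution with the same initial state after $k$ is added. Duhamel's formula and unitarity give

$$
\|\psi^{+k}(t)-\psi(t)\|\le2A_k(t),\qquad |c_k(t)|\le A_k(t),\qquad A_k(t)=\min\Big\{1,\int_0^tV_k|a|\Big\}.\tag{6}
$$

Note that $A_k$ is computed *without* atom $k$, which is what Eq. (3) requires.

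### B. Averaging over trajectories

Write the position at a chosen time $t$ as $\mathbf b+\zeta\mathbf w/|\mathbf w|$, where $\mathbf b$ is the impact parameter. Then $\int_{\mathbb R}V_k=2/(|\mathbf w|b^2)$. Let $0<\rho\le1$. On one side of $t$ the atom recedes, and there $\int V_k\le1/(2|\mathbf w|\zeta^2)$. Integrating over $\zeta$ gives $C|\mathbf w|^{-1/2}$, so

$$
\int_{b<\rho}d\lambda\;m_k((-\infty,t])\,m_k([t,\infty))\le C\rho^2 .\tag{7}
$$

For $b\ge\rho$ we use the joint density $\tau^{-3}f((\mathbf x'-\mathbf x)/\tau)$ of the positions at two times a lag $\tau$ apart. Both of its marginals are Lebesgue measure. It gives

$$
\int_{b\ge\rho}d\lambda\,V_k(0)V_k(\tau)\le K_\rho(\tau):=\frac{C\ln^2(2+\tau/\rho)}{(\rho+\tau)^3}.
$$

Indeed, if $\tau\le\rho$, or if both distances exceed $\tau$, use $2VV'\le V^2+V'^2$. If both distances are below $\tau$, bound $f$ by its maximum. If only one exceeds $\tau$, bound that potential by $\tau^{-3}$.

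Consequently, if $\varphi$ and $\varphi'$ take values in $[0,1]$ and the support of $\varphi$ precedes that of $\varphi'$,

$$
\int d\lambda\,\min\Big\{1,\int V_k\varphi\Big\}\min\Big\{1,\int V_k\varphi'\Big\}\le C\rho^2+\iint\varphi(t)\varphi'(t')K_\rho(t'-t)\,dt\,dt' .\tag{8}
$$

For an interval $I$ of length $h\le1$ we also need

$$
\int d\lambda\,m_k(I)^2\le Ch,\qquad \int_{b\ge\rho}d\lambda\,m_k(I)\int_{\mathbb R}V_k\le Ch^{1/3}\ln(2/\rho).\tag{9}
$$

To obtain these, use $m_k\le\min\{1,h/d^3,2/(|\mathbf w|b^2)\}$, where $d$ is the least distance during $I$. Integration over $\zeta$ turns a function $F(d)$ into $|\mathbf w|hF(b)+\int F(\sqrt{b^2+\zeta^2})\,d\zeta$. For $m_k^2$, the integral over $\mathbf b$ of each term is at most $Ch$. For $m_k$, the two terms are at most $|\mathbf w|h\min\{1,b^{-3}\}$ and $Ch^{1/3}\min\{1,b^{-2}\}$. Multiplying by $2/(|\mathbf w|b^2)$ and integrating gives the second bound.

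These estimates use only $\sup f\le C$ and $\int f=1$, so they are uniform in $\mathbf u$.

## III. Sparse $ss'\to pp'$ with a companion at rest

We now add one atom with constant coupling $V_0\ge0$, state $|*\rangle$ and amplitude $c_*$. The *central* states are $|0\rangle$ and, if $V_0>0$, also $|*\rangle$. The index $k$ still refers to moving atoms only. Define

$$
q(t)=\max_{e,e'\ \text{central}}\big\langle\,|\langle e'|U(t,0)|e\rangle|\,\big\rangle,\qquad q^*(t)=\sup_{t'\ge t}q(t').
$$

Put $\nu=\min\{1,V_0\}$, with $\nu=1$ if $V_0=0$, and $\ell=\ln(3/\nu)$. We will show that

$$
q(t)\le C\,(t_0/t)^3\ln^2(2+t),\qquad \ln t_0=C(1+V_0)^{4/9}\ell^2\ln\Lambda .\tag{10}
$$

### A. Emptying of the central states

Let $X\ge\ell$ exceed a sufficiently large constant, and put $\Omega=(1+V_0)X^4$ and $\varepsilon=\nu/X^4$. We first show that, for a suitable constant $C_1$,

$$
\frac1T\int_0^Tq\,dt\le\frac CX\qquad\text{whenever}\quad\ln T\ge C_1\Omega^{4/9}\ln\Lambda .\tag{11}
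$$

Note that $\ln(1/\varepsilon)\le5\Omega^{4/9}$, so we may assume $1/T\le\varepsilon$. Start the system in a central state. An overbar denotes the average over the gas and over $t\in[0,T]$.

*High frequencies.* Let $U^0$ be the propagator without the companion, and $G=\langle0|U^0|0\rangle$. For $h\le1$, Duhamel's formula gives

$$
a(t+h)=G(t+h,t)a(t)+\sum_k\langle0|U^0(t+h,t)|k\rangle c_k(t)-iV_0\int_t^{t+h}G(t+h,t')c_*(t')\,dt' .\tag{12}
$$

With $m_k=m_k([t,t+h])$, Eq. (5) bounds the matrix elements in the sum by $m_k$. Also $|G-1|\le|\Delta|h+2\sum_km_k^2$. This follows by inserting $|c_k|\le m_k$ into Eq. (2) if all $m_k<1$, and is trivial otherwise.

Let $\mathcal E(t)=|G(t+h,t)-1||a(t)|+\sum_km_k|c_k(t)|$. Equations (3), (6) and (9) give

$$
\langle\mathcal E(t)\rangle\le Ch\langle|a(t)|\rangle+5\int d\lambda\,m_k\langle A_k(t)\rangle .
$$

Take $\rho=\nu/X^2$, so that $\rho^2\le\varepsilon$ and $\ln(2/\rho)\le3X$. For $b<\rho$ use Eq. (7). The atoms with $b\ge\rho$ contribute a convolution of $\langle|a|\rangle$ with a kernel whose integral is bounded in Eq. (9). Hence

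$$
\overline{\mathcal E}\le CXh^{1/3}\,\overline{|a|}+C\varepsilon .\tag{13}
$$

For $h\le1/\Omega$ we have $V_0h\le\varepsilon$, and therefore $\overline{|a(t+h)-a(t)|}\le CX^{-1/3}\overline{|a|}+C\varepsilon$.

Let $\tilde a$ equal $a$ on $[0,T]$ and vanish elsewhere. Choose a Schwartz function $\Theta$ of integral one whose Fourier transform is bounded by one and supported in $[-1,1]$. Put $\Theta_\Omega(t)=\Omega\Theta(\Omega t)$. A shift by $t'$ is a sum of at most $1+\Omega|t'|$ shifts of length at most $1/\Omega$, and the ends of the interval cost at most $2\varepsilon$ per shift. Thus $\overline{|\tilde a-\Theta_\Omega*\tilde a|}\le CX^{-1/3}\overline{|a|}+C\varepsilon$. For large $X$ this yields

$$
\overline{|a|}\le2\,\overline{|\Theta_\Omega*\tilde a|}+C\varepsilon .\tag{14}
$$

*Low frequencies.* These are carried off by passing atoms. Add an atom with speed $W$, impact parameter $b=W\tau$, and closest approach at time $t_p$. Its coupling is

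$$
z\,g_\tau(t-t_p),\qquad g_\tau(t)=\tau^{-1}(1+t^2/\tau^2)^{-3/2},\qquad z=W^{-3}\tau^{-2}.
$$

Let $\Phi(z)$ be its amplitude at time $T$, with $\tau$ and $t_p$ fixed. Since $\int g_\tau=2$, the Dyson series shows that the $j$th Taylor coefficient of $\Phi$ is at most $2^j/j!$ in modulus. The first is $\Phi'(0)=-i(g_\tau*\tilde a)(t_p)$. We will bound this coefficient by the values of $\Phi$ at physical, possibly large, $z$.

In these variables $d\lambda=2\pi f_1(W)W^3\tau\,d\tau\,dW\,dt_p$, where the density of speeds is

$$
f_1(W)=\frac{W}{\sqrt{2\pi}\,\sigma|\mathbf u|}\Big[e^{-(W-|\mathbf u|)^2/2\sigma^2}-e^{-(W+|\mathbf u|)^2/2\sigma^2}\Big].
$$

Put $W_0=|\mathbf u|+\Omega^{2/9}$ and $\delta=\Omega^{2/9}/W_0\ge1/\Lambda$. On $[W_0,(1+\delta)W_0]$ we have $f_1\ge c\exp(-C\Omega^{4/9})$. Apply Eq. (3) to $\sum_k|c_k(T)|^2\le1$. It shows that for some $\tau\in[\Omega^{-5/9},2\Omega^{-5/9}]$,

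$$
\int dt_p\,\big\langle(\mathrm{rms}_J\,\Phi)^2\big\rangle\le C\exp(C\Omega^{4/9}).\tag{15}
$$

Here the root mean square is taken over $z\in J=[(1+\delta)^{-3}Z,Z]$, with $Z=W_0^{-3}\tau^{-2}$. We have $|J|\ge\delta Z/2$ and $\delta^3/4\le Z\le\delta^3\Omega^{4/9}$.

A polynomial $\Pi$ of degree at most $N\ge1$ satisfies $Z|\Pi'(0)|\le(C/\delta)^N\mathrm{rms}_J\Pi$. To see this, expand it in the Legendre polynomials of $J$, which are bounded by $(C/\delta)^N$ on $|z|\le Z$, and use Cauchy's estimate. For $N\ge4eZ$, the Taylor polynomial of $\Phi$ of degree $N$ differs from $\Phi$ on $J$ by at most $(2eZ/N)^N$. With $N=\lceil C_2\Omega^{4/9}\rceil$ and $C_2$ large, we obtain

$$
|(g_\tau*\tilde a)(t_p)|\le(C\Lambda)^{N+3}\,\mathrm{rms}_J\Phi+4\cdot2^{-N}.\tag{16}
$$

Times $t_p$ outside $[0,T]$ contribute at most $C$ to $\int|g_\tau*\tilde a|^2$.

The Fourier transform of $g_\tau$ is $2|\omega|\tau K_1(|\omega|\tau)$, with $K_1$ the modified Bessel function. It is at least $2e^{-|\omega|\tau}$, and $\Omega\tau\le2\Omega^{4/9}$. Plancherel's theorem and Eqs. (15) and (16) therefore give

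$$
\Big(\overline{|\Theta_\Omega*\tilde a|}\Big)^2\le Ce^{4\Omega^{4/9}}\Big[\frac{(C\Lambda)^{2N+6}e^{C\Omega^{4/9}}}T+4^{-N}\Big].
$$

This is at most $\varepsilon^2$ if first $C_2$ and then $C_1$ are chosen large. By Eq. (14), $\overline{|a|}\le C\varepsilon$.

*The companion.* For $V_0>0$, use Eq. (12) with $h=1/[(1+V_0)X]$. We have $|\dot c_*|\le V_0$, and $\langle|G-1|\rangle\le Ch$ by Eq. (9). Hence

$$
V_0h\,\overline{|c_*|}\le2\overline{|a|}+h/T+\overline{\mathcal E}+CV_0(1+V_0)h^2\le CX\varepsilon+CV_0h/X .
$$

Since $V_0h\ge\nu/2X$, it follows that $\overline{|c_*|}\le C/X$. This proves Eq. (11).

### B. The averaged amplitude

For a solution $\psi$ started in a central state, define

$$
Y(t)=\sum_{e'\ \text{central}}|\langle e'|\psi(t)\rangle|+\sum_km_k([t,\infty))\,|c_k(t)| .
$$

By Eq. (5), $Y(t)$ bounds every central amplitude at all later times. Equations (3), (6) and (8) give

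$$
\langle Y(t)\rangle\le2q(t)+C\rho^2+\int_0^tq(t')\,Q_\rho(t-t')\,dt',\qquad Q_\rho(\tau)=\int_\tau^\infty K_\rho .\tag{17}
$$

Here $Q_\rho(\tau)\le C(\rho+\tau)^{-2}\ln^2(2+\tau/\rho)$ and $\int_0^\infty Q_\rho\le C/\rho$.

Two choices of $\rho$ are useful. First take $\rho=X^{-1/3}$, average over $t\in[0,t_0]$, and use Eq. (11). This gives $q^*(t_0)\le CX^{-2/3}$. Taking $X$ to be a large multiple of $\ell$, we can make $q^*(t_0)$ smaller than any prescribed constant $\varepsilon_0$, with $t_0$ of the form stated in Eq. (10). Second, take $\rho^3=\max\{q^*(t/2),t^{-3}\}$. For $t\ge2$ this gives

$$
\langle Y(t)\rangle\le Cq^*(t/2)^{2/3}+Ct^{-2}\ln^2t\,\Big(1+\int_0^tq\Big).\tag{18}
$$

To turn smallness into decay, we separate the two ends of $[0,T]$. Let

$$
\psi=U(T/3,0)|e\rangle,\qquad\chi=U(T,2T/3)^\dagger|e'\rangle .
$$

Give the moving atoms the weights $m_k=m_k([T/3,2T/3])$ and the central states weight one. Define the norm

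$$
\mathcal N(\psi)=\inf_{\psi=\psi'+\psi''}\Big(\|\psi'\|+\sum_jm_j|\psi''_j|\Big),
$$

where $j$ runs over all basis states. It is a $K$-functional in the sense of interpolation theory.

Let $M$ be $U(2T/3,T/3)$ minus the projection onto the moving atoms. Then

$$
\|M\|\le2,\qquad \|M|j\rangle\|,\ \|M^\dagger|j\rangle\|\le2m_j,\qquad|\langle i|M|j\rangle|\le2m_im_j .
$$

The middle bounds follow from Eq. (5). They imply the last one unless $i$ and $j$ are both moving atoms of weight below one. In that case integrate $i\dot c_i=V_ia$, using $|a|\le m_j$ from Eq. (5). Hence $|\langle\chi|M|\psi\rangle|\le2\mathcal N(\chi)\mathcal N(\psi)$. With $F=\mathcal N(\psi)$ and $F'=\mathcal N(\chi)$,

$$
|\langle e'|U(T,0)|e\rangle|\le2FF'+\Sigma,\qquad\Sigma=\sum_k|\chi_k||\psi_k|\le1 .\tag{19}
$$

The norm $\mathcal N$ has two properties that we need. It is bounded by the weighted sum, so $F\le Y(T/3)$. It is also bounded by the Hilbert norm, and is unchanged when an atom with zero amplitude is added. So $F\le1$ and $|D_kF|\le2A_k$, where $A_k=A_k(T/3)$. The time-reversed statements hold for $F'$, with

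$$
B_k=\min\Big\{1,\int_{2T/3}^TV_k(t)\,|\langle e'|U(T,t)|0\rangle|\,dt\Big\}
$$

in place of $A_k$. Equations (3) and (4) now bound the average of Eq. (19) by

$$
2\langle F\rangle\langle F'\rangle+9\int d\lambda\,\|A_k\|_2\|B_k\|_2 .
$$

Amplitudes are at most one, so Minkowski's inequality gives $\|A_k\|_2\le\min\{1,\int_0^{T/3}V_k\,q^{1/2}\}$, and similarly for $B_k$. Use Eq. (18) for the first term and Eq. (8) with $\rho=T^{-2}$ for the second. For $T\ge6$ the result is

$$
q(T)\le Cq^*(T/6)^{4/3}+CT^{-3}\ln^2T\,\Big(1+\int_0^Tq^{1/2}\Big)^2 .\tag{20}
$$

The last term is at most $CT^{-3/4}$. If $\varepsilon_0$ is small and $t_0$ large, induction gives $q^*(6^jt_0)\le\varepsilon_02^{-j}$. Hence $q(t)\le C(t_0/t)^\theta$ with $\theta=1/3$.

Inserting a bound with $\theta<2$ into Eq. (20) improves $\theta$ to $4\theta/3$. Seven such steps give $\theta=(1/3)(4/3)^7>9/4$. Then $\int_0^\infty q^{1/2}\le Ct_0$, and one more step proves Eq. (10).

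## IV. The approach to equilibrium

We return to Eq. (2), with no atom at rest, and take $T$ large.

### A. Upper bound

Velocities with $\Lambda>\ln T$ have probability $O(e^{-c\ln^2T})$ and can be discarded. Put $L=(\ln T)^n$ and $R=L^2$, where $n$ will be a large constant. In this subsection $\lesssim$ means an inequality up to a power of $\ln T$ that does not depend on $n$. Equation (10) with $V_0=0$ gives $q(t)\lesssim(1+t)^{-3}$ for $t\le T$.

Let $\mathcal C$ be the set of trajectories that come within distance $R$ both during $[0,L]$ and during $[T-L,T]$. They have speed at most $3R/T$, and $r_k(0),r_k(T)\le2R$. The joint density of the positions at times $0$ and $T$ is at most $CT^{-3}$, so $\lambda(\mathcal C)\le CR^6T^{-3}$. Let $\langle\cdot\rangle^\circ$ refer to the Poisson gas with $\mathcal C$ removed. By Eq. (3),

$$
\langle|a(T)|^2\rangle\le\langle|a(T)|^2\rangle^\circ+\int_{\mathcal C}d\lambda\,\langle|a^{+k}(T)|^2\rangle .\tag{21}
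$$

*No companion.* Here all averages and integrals refer to the reduced gas. Since $\mathcal C$ is empty with probability above $1/2$, removing it at most doubles the average of a nonnegative quantity. Equation (18) thus gives $\langle F\rangle^\circ,\langle F'\rangle^\circ\lesssim T^{-2}$.

Put $\alpha_k=m_k([0,L])$ and $\beta_k=m_k([T-L,T])$. Then $A_k\le\alpha_k+A_k'$ and $B_k\le\beta_k+B_k'$, where the primed quantities omit these two end intervals from the time integrals. We have $\int_0^Tq^{1/2}\lesssim1$ and $\int_L^Tq^{1/2}\lesssim L^{-1/2}$. Equation (8) with $\rho=T^{-2}$ gives

$$
\mathcal R:=\int d\lambda\,\big(\|A'_k\|_2\|B_k\|_2+\|A_k\|_2\|B'_k\|_2\big)\lesssim L^{-1/2}T^{-3},\qquad\int d\lambda\,\alpha_k\beta_k\lesssim L^2T^{-3}.
$$

Outside $\mathcal C$ we also have $\min\{\alpha_k,\beta_k\}\le L/R^3=L^{-5}$.

By Eq. (19), $|a(T)|^2\le8F^2F'^2+2\Sigma^2$. Since $\Sigma\le1$ and $|\chi_k\psi_k|\le\alpha_k\beta_k+A_k'B_k+A_kB_k'$,

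$$
\langle\Sigma^2\rangle^\circ\le2\Big(\int d\lambda\,\alpha_k\beta_k\Big)^2+2\int d\lambda\,\alpha_k^2\beta_k^2+2\mathcal R\lesssim L^{-1/2}T^{-3}.
$$

Moreover $|D_kF^2|\le\min\{4A_k,\;4\alpha_k(F+\alpha_k)+12A_k'\}$, and likewise for $F'$. Equation (4) then gives

$$
\langle F^2F'^2\rangle^\circ\le\langle F\rangle^\circ\langle F'\rangle^\circ+16\int d\lambda\,\alpha_k\beta_k(\|F\|_2+\alpha_k)(\|F'\|_2+\beta_k)+48\mathcal R .
$$

Because $\|F\|_2,\|F'\|_2\lesssim T^{-1}$, one of the two parentheses is $\lesssim L^{-5}$ and the other is at most $2$. The right side is therefore also $\lesssim L^{-1/2}T^{-3}$. For large $n$, the first term of Eq. (21) is at most $T^{-3}(\ln T)^{-5}$.

*A distant companion.* Put $r_T=(C_3\ln\Lambda/\ln T)^{3/4}$. Suppose that $k\in\mathcal C$ and $r_k(0)>r_T$. Then $V_0=r_k(0)^{-3}$ lies between $(2R)^{-3}$ and $r_T^{-3}$. If $C_3$ is large, the time $t_0$ in Eq. (10) is at most $T^{1/8}$ for every such $V_0$.

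Up to the time $t_1=T^{1/4}$, replace $k$ by an atom at rest. This changes the state by at most

$$
\int_0^{t_1}|V_k-V_0|\le Ct_1^2(R/T)\,r_T^{-4}\lesssim RT^{-1/2}.
$$

From $t_1$ onward use the true dynamics, for which Eq. (5) still holds. Apart from the error just found, $|a^{+k}(T)|\le Y(t_1)$. Equations (10) and (18) give $\langle Y(t_1)\rangle\lesssim T^{-1/4}$, so $\langle|a^{+k}(T)|^2\rangle\le T^{-1/5}$. By time reversal the same is true if $r_k(T)>r_T$. These trajectories contribute at most $CR^6T^{-16/5}$ to Eq. (21).

*A close companion.* The remaining trajectories have $r_k(0),r_k(T)\le r_T$, and measure at most $Cr_T^6T^{-3}$. Collecting the three cases,

$$
\langle|a(T)|^2\rangle\le C(\ln\Lambda)^{9/2}\,T^{-3}(\ln T)^{-9/2}.
$$

Averaging over $\mathbf u$ proves the upper bound in Eq. (1).

### B. Lower bound

It suffices to consider $|\mathbf u|\le1$. Put $r_*=(C_4\ln T)^{-3/4}$ and $V_*=r_*^{-3}$, with $C_4$ large. Let $\mathcal K$ be the set of trajectories with $r(0),r(T)\le2r_*$. Fix a point at distance $r_*$ from the origin. Let $\mathcal K_0\subset\mathcal K$ consist of the trajectories whose positions at times $0$ and $T$ both lie within $r_*/1000$ of that point. For $k\in\mathcal K_0$, $V_k$ stays within one percent of $V_*$ on $[0,T]$.

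Let $\mathcal V_g^2=\sum_lV_l^2$ for the gas without $k$, and let $W=C_5\sqrt{\ln T}$. For a suitable $C_5$, the following hold with probability tending to one:

1. Every atom satisfies $|\mathbf w_l|\le W\max\{1,r_l(t)\}$ on $[0,T]$.
2. $\int_0^T\mathcal V_g\le T^3$.
3. $T^{-1}\int_0^T\min\{1,\mathcal V_g/V_*\}\le V_*^{-1/4}$.
4. No atom belongs to $\mathcal K$.

The atoms violating (1) have measure at most $CT\int_{|\mathbf w|>W}|\mathbf w|^3f$. For (2), discard the event, of probability $O(1/T)$, that an atom comes within $1/T$. The remaining mean of $\mathcal V_g$ is at most $CT^{3/2}$, and Markov's inequality applies. For (3), splitting the atoms at distance $r_*$ shows that the integrand has mean at most $CV_*^{-1/2}$. Finally, $\lambda(\mathcal K)\to0$.

Fix such a gas and add $k\in\mathcal K_0$. Let $\mathbf V$ be the vector of all couplings and $\mathcal V=\|\mathbf V\|$. We construct approximate solutions by a superadiabatic iteration of the kind used by Berry and Nenciu [14].

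Fix $t$, and let $d\le1.01r_*$ be the distance to the nearest atom. By condition (1), $\mathbf V$ is analytic in the complex disk of radius $R_t=c_0d/W$ about $t$. There it differs from $\mathbf V(t)$ by at most $Cc_0\mathcal V(t)$, where $c_0$ is a small constant. Since $\mathcal V(t)\ge d^{-3}$,

$$
\mathcal V(t)R_t\ge c\,C_4^{3/2}\ln T .
$$

For complex vectors $\boldsymbol\xi$ with $\|\boldsymbol\xi\|\le c_0\mathcal V(t)$, define, with a bilinear dot product,

$$
E_\pm(\boldsymbol\xi)=\frac\Delta2\pm\Big[\frac{\Delta^2}4+\mathbf V\cdot(\mathbf V-\boldsymbol\xi)\Big]^{1/2},\qquad\Xi_\pm(\boldsymbol\xi)=\frac{\mathbf V-\boldsymbol\xi}{E_\pm(\boldsymbol\xi)} .\tag{22}
$$

Then $E_\pm=\Delta+\mathbf V\cdot\Xi_\pm$. On the disk, $\Xi_\pm$ is analytic, has norm at most $2$, and is Lipschitz in $\boldsymbol\xi$ with constant $C/\mathcal V(t)$.

For either sign set $\mathbf y_{-1}=0$ and $\mathbf y_{j+1}=\Xi_\pm(i\dot{\mathbf y}_j)$. These functions do not depend on the choice of disk. Iterate up to $N=\lceil4\ln T\rceil$, shrinking the radius by $R_t/2N$ at each step. Cauchy's estimate gives inductively

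$$
\|\mathbf y_j-\mathbf y_{j-1}\|\le2\kappa^j,\qquad\|\dot{\mathbf y}_j-\dot{\mathbf y}_{j-1}\|\le\mathcal V(t)\,\kappa^{j+1},\qquad\kappa=CC_4^{-3/2}.
$$

For large $C_4$, $\kappa$ is as small as we wish, and $i\dot{\mathbf y}_j$ remains in the domain of $\Xi_\pm$. Put

$$
\phi_\pm(t)=\Gamma_\pm(t)\,(1,\mathbf y_N(t)),\qquad\Gamma_\pm(t)=\exp\Big[-i\int_0^tE_\pm(i\dot{\mathbf y}_{N-1})\Big].
$$

Substitution gives $i\dot\phi_\pm-H\phi_\pm=i\Gamma_\pm(0,\dot{\mathbf y}_N-\dot{\mathbf y}_{N-1})$. Its norm is at most $T^{-4}\mathcal V\|\phi_\pm\|$. By condition (2) and Gronwall's inequality, $\phi_\pm$ stays within $C/T$ of an exact solution.

For large $T$, the exact solutions $\psi_\pm=\frac12U(t,0)\phi_\pm(0)$ therefore satisfy

$$
\psi_\pm(t)=\tfrac12\Gamma_\pm(t)\,(1,\pm\mathbf V/\mathcal V)+O(\kappa),\qquad|\Gamma_\pm|=1+O(\kappa),\tag{23}
$$

where the second relation follows from unitarity. Since $\psi_+(0)+\psi_-(0)=|0\rangle+O(\kappa)$, we have

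$$
a^{+k}(T)=\tfrac12(\Gamma_++\Gamma_-)+O(\kappa).
$$

The two terms might cancel. To exclude this on average, let $k'$ be obtained by multiplying the position and velocity of $k$ by $(1+\eta)^{-1/3}$, with $\eta=\pi/(2V_*T)$. This adds $\eta V_k\hat B$ to $H$, where $\hat B=|0\rangle\langle k|+|k\rangle\langle0|$. By Eq. (23),

$$
\|(\hat B\mp1)\psi_\pm\|\le C\kappa+C\min\{1,\mathcal V_g/V_*\}.
$$

Let $\vartheta(t)=\eta\int_0^tV_k$. By condition (3), $e^{\mp i\vartheta}\psi_\pm$ solves the new equation up to a total error $O(\kappa)$. Hence

$$
a^{+k'}(T)=\tfrac12\big(\Gamma_+e^{-i\vartheta}+\Gamma_-e^{i\vartheta}\big)+O(\kappa).
$$

Since $\vartheta(T)$ is within one percent of $\pi/2$, we have $|a^{+k}(T)|^2+|a^{+k'}(T)|^2\ge1/2$ for small $\kappa$.

Now keep only the configurations with exactly one atom in $\mathcal K$, and apply Eq. (3). In the positions at times $0$ and $T$, the density of $\lambda$ on $\mathcal K$ is at least $cT^{-3}$. The map $k\to k'$ sends $\mathcal K_0$ into $\mathcal K$ with Jacobian $(1+\eta)^{-2}$. Therefore $\langle|a(T)|^2\rangle\ge c\,r_*^6T^{-3}$, which completes the proof of Eq. (1).

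## V. Moving atoms with a damped excitation

We now imitate the $sp\to ps$ process as in Ref. [3], by writing $i\dot c_k=V_ka-i\gamma c_k$ with $\gamma>0$. We show that, for each fixed $\mathbf u$,

$$
\langle|a(t)|^2\rangle\le Ce^{-ct},\tag{24}
$$

with constants that now depend on $\mathbf u$ and $\gamma$ as well. A similar removal of Förster's law is known for incoherent transfer with diffusion [15].

Fix $W\ge2$. Call an interval $[j,j+1]$ *good* if two conditions hold:

- Some atom with speed and impact parameter at most one has its closest approach in the interval.
- Every atom satisfies $|\mathbf w_l|\le W\max\{1,r_l\}$ throughout the interval.

The first condition holds independently for different $j$, with a positive probability that does not depend on $W$. An atom can violate the second only for a time $2/W$, so it spoils at most two intervals. The number of such atoms up to time $t$ is Poisson, with a mean per unit time that vanishes as $W\to\infty$. For large $W$, at least $ct$ intervals are therefore good, except with probability $Ce^{-ct}$.

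On a good interval $\mathcal V\ge1/8$ and $\|\dot{\mathbf V}\|\le C\mathcal V^2$. As in the method of hypocoercivity [16], consider $\mathcal J=\mathrm{Im}(a^*\mathbf V\cdot\mathbf c)/\mathcal V^2$. The equations of motion give

$$
|\mathcal J|\le8|a|\|\mathbf c\|,\qquad\dot{\mathcal J}\le-|a|^2+\|\mathbf c\|^2+C|a|\|\mathbf c\| .
$$

Multiply by $\sin^2\pi t$, integrate by parts, and use Cauchy–Schwarz. This gives $\int|a|^2\sin^2\pi t\le C\int\|\mathbf c\|^2$. Since $d\|\psi\|^2/dt=-2\gamma\|\mathbf c\|^2$,

$$
\tfrac12\|\psi(j+1)\|^2\le\int_j^{j+1}\|\psi\|^2\sin^2\pi t\,dt\le C\big(\|\psi(j)\|^2-\|\psi(j+1)\|^2\big).
$$

Each good interval thus reduces the norm by a fixed factor, and the others do not increase it. This proves Eq. (24).

## VI. Discussion

The limits of long time and zero temperature do not commute. At fixed $t$, letting $\sigma\to0$ in Eq. (2) recovers the frozen signal of Ref. [3], which saturates at or below $1/2$. At any $\sigma>0$ the signal tends to one. The deficit has the same order as the probability that one atom stays within a distance of order $(\ln t)^{-3/4}$ for the whole time. Neither exponent in Eq. (1) depends on density, temperature or detuning.

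The stretched exponential fails in opposite directions in the two models. If motion alone removes the excitation, equilibrium is approached more slowly. If motion is added to damping, it is approached more quickly, for each velocity of the $s'$ atom.

We have not computed the constants in Eq. (1), or the time at which the tail sets in, which may exceed Rydberg lifetimes. The trajectories are prescribed, as usual in collision theory, whereas dipolar forces would deflect a slow close pair in a real gas. Coherent $sp\to ps$ hopping and a finite density of $s'$ atoms are not covered. Neither is the scalar potential $(1-3\cos^2\theta)/r^3$, whose nodes spoil the analyticity estimate of Section IV B. Equation (24) has not been averaged over $\mathbf u$.

## Appendix: Angular dependence

Suppose that $p$ and $p'$ each have three degenerate sublevels. Then $c_k$ has nine components, and $V_k$ in Eq. (2) is replaced by the tensor

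$$
\mathsf V_k=\frac{1-3\hat{\mathbf r}_k\hat{\mathbf r}_k^{\,T}}{\sqrt6\,r_k^3},
$$

where a factor $\sqrt6$ has been absorbed into $\mu\mu'$. Its Euclidean norm is $r_k^{-3}$. Equation (1) holds for this model too. Read $V_k$ and $|c_k|$ as Euclidean norms, and matrix elements as blocks. Only three points need checking.

1. A companion at rest couples to $|0\rangle$ only along its own tensor. That direction is $|*\rangle$, and its other components stay empty. The replacement error in Section IV A is unchanged, since $|\dot{\mathsf V}_k|\le C|\mathbf w_k|r_k^{-4}$.
2. Let $\hat{\mathbf n}$ be normal to the plane of a passing atom's trajectory. The $\hat{\mathbf n}\hat{\mathbf n}$ component of its coupling is exactly $zg_\tau/\sqrt6$. Take $\Phi$ to be that component of its amplitude. Rotating the trajectory acts unitarily on this atom's amplitudes alone, so $\Phi$ does not depend on the orientation. Equations (15) and (16) then change only by constants.
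3. The tensor is homogeneous of degree $-3$, and changes by a relative amount $O(c_0)$ on the disks of Section IV B. That argument applies with $|k\rangle$ in $\hat B$ replaced by the unit vector along $\mathsf V_k(t)$.
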